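\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\kk{\Bbbk}
\def\OO{\mathcal O}
\def\GG{\mathcal G}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\sm{\mathrm{sm}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

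\begin{document}
\title[Jordan constants and quadratic differentials]{Jordan constants of birational automorphism groups and quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Jordan constant of the birational automorphism group of a complex variety with non-zero holomorphic Euler characteristic in terms of its dimension and the number of its quadratic differentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1878 Jordan showed that finite linear groups of a given degree are abelian up to a bounded error.

\begin{theorem}[{\cite{Jor}}]\label{theo:Jordan}
For every $n$ there is a number $J$ such that every finite subgroup of $\GL_n(\CC)$ has a normal abelian subgroup of index at most $J$.
\end{theorem}

Following Popov~\cite{Pop}, a group $\Gamma$ whose finite subgroups have this property is called \emph{Jordan}. The least possible $J$ is its \emph{Jordan constant} $J(\Gamma)$. Serre~\cite{Ser} proved that the Cremona group of rank $2$ is Jordan and asked about higher ranks. For the group $\Bir(X)$ of birational automorphisms of a variety $X$, the main results are due to Prokhorov and Shramov. They rely on the boundedness of Fano varieties, established by Birkar~\cite{Bir}.

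\begin{theorem}[{\cite[Theorem 1.8]{PS16}, \cite[Theorem 1.8]{PS14}}]\label{theo:PS}
Let $X$ be a smooth complex projective variety of dimension $n$.
\begin{enumerate}
\item If $X$ is rationally connected, then $J(\Bir(X))$ is bounded in terms of $n$.
\item If $X$ is not uniruled, or if $H^1(X,\OO_X)=0$, then $\Bir(X)$ is Jordan.
\end{enumerate}
\end{theorem}

In the second assertion the constant depends on $X$ itself. This raises the problem of bounding it by a few numerical birational invariants. The model is the Hurwitz bound $84(g-1)$ for curves of genus $g\ge2$, which equals $28$ times the number of linearly independent quadratic differentials. For varieties of general type there is a bound by the canonical volume.

\begin{theorem}[{\cite[Theorem 1.1]{HMX}}]
For every $n$ there is a number $c$ such that $|\Bir(X)|\le c\cdot\vol(K_X)$ for every smooth projective $n$-dimensional variety $X$ of general type.
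\end{theorem}

Without assumptions on the Kodaira dimension, uniform results are known for groups of prime power order. If $\chi(\OO_X)\neq0$, a recent theorem of Haution~\cite{Hau} embeds them into a linear group whose degree depends only on $n$ and $\chi(\OO_X)$. This says nothing about the interaction of different primes. For instance, all Sylow subgroups of the affine group of $\mathbb F_p$ are cyclic, while its Jordan constant is $p-1$.

We give a uniform bound for all finite groups, in every Kodaira dimension. For a smooth projective variety $X$ of dimension $n$, put
$$
h(X)=\sum_{r=1}^n\dim H^0\big(X,\Sym^2\Omega^r_X\big).
$$
This is a birational invariant, which we call the number of quadratic differentials of $X$.

\begin{theorem}\label{theo:main}
For all $n$ and $h$ there is a number $J(n,h)$ with the following property. Let $X$ be a smooth complex projective variety of dimension $n$ with $\chi(\OO_X)\neq0$ and $h(X)\le h$. Then every finite subgroup of $\Bir(X)$ has a normal abelian subgroup of index at most $J(n,h)$.
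\end{theorem}

Only some of the quadratic differentials matter. Let $b(X)$ be the largest value of $h^0(Z,2K_Z)$, where $Z$ runs over the smooth projective varieties of general type and of positive dimension that are dominated by $X$. Put $b(X)=0$ if there is no such $Z$.

\begin{theorem}\label{theo:precise}
Let $X$ be a smooth complex projective variety with $\chi(\OO_X)\neq0$. Then $J(\Bir(X))$ is bounded in terms of $\dim X$, $\chi(\OO_X)$ and $b(X)$.
\end{theorem}

\begin{cor}\label{cor:main}
Let $X$ be a smooth complex projective variety of dimension $n$.
\begin{enumerate}
\item If $H^0(X,\Sym^2\Omega^r_X)=0$ for all $r\ge1$, then $J(\Bir(X))$ is bounded in terms of $n$.
\item If $\chi(\OO_X)\ne0$ and $X$ dominates no variety of general type of positive dimension, then $J(\Bir(X))$ is bounded in terms of $n$ and $\chi(\OO_X)$.
\end{enumerate}
\end{cor}

Thus rational connectedness in Theorem~\ref{theo:PS}(1) can be replaced by the vanishing of $n$ spaces of tensors. By Viehweg's additivity theorem~\cite{Vie}, the second assertion applies to all varieties of Kodaira dimension $0$ with $\chi(\OO_X)\neq0$. We use neither abundance nor the existence of minimal models for varieties that are not of general type.

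The assumption $\chi(\OO_X)\neq0$ cannot be omitted, since $\Bir(E\times\PP^1)$ is not Jordan for an elliptic curve $E$, see~\cite{Zar}. Our bounds are not explicit, and they depend on the classification of finite simple groups through~\cite{MT}. We do not know whether $h(X)$ can be replaced by the number of holomorphic forms on $X$.

The proof goes as follows. In Section~\ref{sect:groups} we reduce the problem to bounding the order of one automorphism of an elementary abelian group $A$. In Section~\ref{sect:fibrations} we bound this order when $A$ acts along the fibers of a fibration into Fano or abelian varieties. In Section~\ref{sect:Seshadri} we construct fibrations from Seshadri constants. In Section~\ref{sect:nonuniruled} we show that a large group $A$ acting on a non-uniruled variety gives rise to a fibration into abelian varieties, and we prove the main theorems. Appendix~\ref{sect:appendix} contains the required estimate for Seshadri constants of diagonal quotients $F^t/A$.

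Section~\ref{sect:Seshadri} uses the differentiation method of~\cite{EKL}, as developed in~\cite{HK,Nak}, and Campana's quotient by chains of curves~\cite{Cam}. The scheme of bounding Seshadri constants of $F^t/A$ and then extracting birational automorphisms from chains of curves is not ours either. As far as we recall, it originates in the recent work on the index conjecture for Calabi--Yau varieties, see~\cite{OAI,UI}, where reduction to positive characteristic is used. We need no statement from these papers, and we prove our estimate with Wronskians.

Let us fix the conventions. Varieties are irreducible. They are defined over $\CC$ or over a field $\kk$ isomorphic to $\CC$; this allows us to pass to geometric generic fibers. A \emph{fibration} of $X$ is a dominant rational map $X\dashrightarrow Z$ with geometrically irreducible generic fiber. Equivalently, it is a subfield $\kk(Z)$ that is algebraically closed in $\kk(X)$. Fibers are always replaced by their closures. A fibration is \emph{non-trivial} if $\dim Z<\dim X$; the base may be a point. We freely use the fact that a very general fiber and the geometric generic fiber are isomorphic as schemes, compatibly with any countable amount of data. The smooth locus of $X$ is $X_{\sm}$. For Weil $\QQ$-divisors on a normal variety, $D\preceq D'$ means that $D'-D$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor.

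\section{Bounds for finite groups}\label{sect:groups}

This section contains the group-theoretic part of the proof. We start with two bounds coming from linear groups.

\begin{theorem}[{Minkowski, \cite{Min}}]\label{theo:Minkowski}
The orders of finite subgroups of $\GL_n(\ZZ)$ are bounded by a number $M(n)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4]{Hau}}]\label{theo:Haution}
Let $X$ be a smooth complex projective variety of dimension $n>0$ that has a Chern number not divisible by $p^{c+1}$. Then every finite $p$-subgroup of $\Aut(X)$ embeds into $\GL_{p^cn}(\CC)$.
\end{theorem}

\begin{cor}\label{cor:pgroups}
Let $X$ be a smooth projective variety of dimension $n>0$ with $\chi=\chi(\OO_X)\ne0$. There is a number $D=D(n,\chi)$ such that every subgroup of $\Aut(X)$ of prime power order embeds into $\GL_D(\CC)$.
\end{cor}

\begin{proof}
Let $\tau_n$ be the denominator of the $n$-th Todd polynomial. By the Riemann--Roch theorem, $\tau_n\chi$ is an integral combination of Chern numbers. So Theorem~\ref{theo:Haution} applies with $p^c\le\tau_n|\chi|$, and we can take $D=n\tau_n|\chi|$.
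\end{proof}

The Euler characteristic also provides fixed points.

\begin{lemma}\label{lemma:fixed}
Let $X$ be a smooth projective variety with $\chi=\chi(\OO_X)\neq0$, and let $x\in\Aut(X)$ have prime power order $q^a$. Then $x^{\chi}$ has a fixed point.
\end{lemma}

\begin{proof}
Let $q^c$ be the largest power of $q$ dividing $\chi$. The elements $x^\chi$ and $x^{q^c}$ generate the same group. Suppose that it has no fixed points. Then $a>c$, and none of $x,x^q,\dots,x^{q^c}$ has a fixed point.

Let $\zeta$ be a primitive $q^a$-th root of unity. There is a polynomial $\Phi\in\ZZ[z]$ such that, for all $l$, the alternating trace of $x^l$ on $H^*(X,\OO_X)$ equals $\Phi(\zeta^l)$. By the holomorphic Lefschetz formula, $\Phi$ vanishes at $\zeta,\zeta^q,\dots,\zeta^{q^c}$. Hence $\Phi$ is divisible by $c+1$ distinct cyclotomic polynomials, each taking the value $q$ at $1$. So $q^{c+1}$ divides $\Phi(1)=\chi$, a contradiction.
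\end{proof}

The next theorem reduces the Jordan property to groups whose order involves two primes.

\begin{theorem}[{\cite[Corollary 1.1]{MT}}]\label{theo:MT}
For all $D$ and $M$ there is a number $C$ with the following property. Let $G$ be a finite group. Suppose that every subgroup $T=PQ$ of $G$, where $P$ and $Q$ are Sylow subgroups of $T$ and $P$ is normal in $T$, has an abelian subgroup of index at most $M$ generated by at most $D$ elements. Then $G$ has an abelian subgroup of index at most $C$.
\end{theorem}

\begin{definition}
A finite group $G=A\rtimes\langle g\rangle$ is \emph{basic} if $A$ is a non-trivial elementary abelian $p$-group, the order of $g$ is prime to $p$, and $g$ acts irreducibly on $A$. We write $o(G)$ for the order of the automorphism of $A$ induced by $g$.
\end{definition}

\begin{lemma}\label{lemma:orbits}
Let $G=A\rtimes\langle g\rangle$ be basic. Then every orbit of $\langle g\rangle$ on the non-trivial characters of $A$ has length $o(G)$. In particular, $o(G)<|A|$.
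\end{lemma}

\begin{proof}
The character group of $A$ is an irreducible $\mathbb F_p[g]$-module. It can therefore be identified with a finite field, on which $g$ acts as multiplication by an element of order $o(G)$.
\end{proof}

\begin{lemma}\label{lemma:reduction}
Let $D$, $e$, $u$ be positive integers, and let $G$ be a finite group with the following properties:
\begin{enumerate}
\item every subgroup of $G$ of prime power order embeds into $\GL_D(\CC)$;
\item for every $x\in G$ of prime power order, every basic subgroup of the form $A\rtimes\langle x^e\rangle$ satisfies $o(A\rtimes\langle x^e\rangle)\le u$.
\end{enumerate}
Then $G$ has a normal abelian subgroup whose index is bounded in terms of $D$, $e$ and $u$.
\end{lemma}

\begin{proof}
Put $J=J(\GL_D(\CC))$. Every subgroup of prime power order has a normal abelian subgroup of index at most $J$ generated by at most $D$ elements.

Let $T=PQ$ be as in Theorem~\ref{theo:MT}. We may assume that $P$ is a $p$-group and $Q$ is a $q$-group with $p\neq q$. Let $P_0$ be the subgroup generated by the $J!$-th powers of the elements of $P$. It is abelian and normal in $T$. It is generated by at most $D$ elements, and $[P:P_0]\le J\cdot(J!)^D$. Let $Q_0\subset Q$ be an abelian subgroup of index at most $J$.

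Take $x\in Q_0$. By Maschke's theorem, the $p$-torsion subgroup of $P_0$ is a direct sum of irreducible $\langle x^e\rangle$-modules. By (2) it is centralized by $x^{e\cdot u!}$. Since the order of $x$ is prime to $p$, this element centralizes the whole of $P_0$. Let $Q_1$ be the group of $(e\cdot u!)$-th powers in $Q_0$. Then $P_0\times Q_1$ is an abelian subgroup of $T$ of bounded index, generated by at most $D$ elements.

By Theorem~\ref{theo:MT}, the group $G$ has an abelian subgroup of bounded index. The intersection of its conjugates is the required subgroup.
\end{proof}

\section{Fibrations into Fano and abelian varieties}\label{sect:fibrations}

In this section $G=A\rtimes\langle g\rangle$ is a basic group acting on a complex projective variety $X$ of dimension at most $n$, and the action of $A$ is faithful. We bound $o(G)$ in two situations. The first argument is the one used in~\cite{PS14}.

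\begin{lemma}\label{lemma:Fano}
Let $X\to Z$ be a $G$-Mori fiber space with terminal singularities such that $A$ acts trivially on $Z$. Then $o(G)$ is bounded in terms of $n$.
\end{lemma}

\begin{proof}
The generic fiber $F$ is a terminal Fano variety over $\CC(Z)$. By~\cite[Theorem 1.1]{Bir}, terminal Fano varieties of given dimension form a bounded family. So there is an integer $l$ such that $-lK_F$ is very ample and the dimension of $U=H^0(F,-lK_F)$ is bounded in terms of $n$.

The group $A$ acts on $U$ linearly and non-trivially. The element $g$ acts semilinearly and fixes $\CC$. Hence $g$ permutes the characters of $A$ occurring in $U$, and $o(G)\le\dim U$ by Lemma~\ref{lemma:orbits}.
\end{proof}

The second argument needs a fixed point on the base.

\begin{lemma}[{\cite[Proposition A.2]{KS}}]\label{lemma:down}
If a finite cyclic group fixes a smooth point of a variety $X$, then it has a fixed point on every projective variety that receives an equivariant rational map from $X$.
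\end{lemma}

\begin{lemma}\label{lemma:abelian}
Suppose that $X$ is smooth and $g$ has a fixed point on $X$. Let $X\dashrightarrow Z$ be a $G$-equivariant fibration such that $A$ acts trivially on $Z$ and the geometric generic fiber is birational to an abelian variety. Then $o(G)$ is bounded in terms of $n$.
\end{lemma}

\begin{proof}
Put $K=\CC(Z)$. The generic fiber is birational over $K$ to its Albanese torsor, which is a torsor under an abelian variety $B$ of dimension $r\le n$. The group $G$ acts semilinearly on the torsor and on $B$.

The kernel of the action of $A$ on $B$ is normal in $G$, so it is either trivial or equal to $A$. In the first case $A$ embeds into $\GL_{2r}(\ZZ)$. Then $o(G)<|A|\le M(2r)$ by Lemma~\ref{lemma:orbits} and Theorem~\ref{theo:Minkowski}. So we may assume that $A$ acts by translations. This gives a $g$-equivariant embedding $A\subset B(K)$.

Choose $Z$ smooth and projective with a regular action of $g$. Over an invariant dense open subset $U\subset Z$, the variety $B$ extends to an equivariant polarized abelian scheme, and $A$ extends to a group of $p$-torsion sections. By Lemma~\ref{lemma:down}, the element $g$ fixes a point of $Z$. In suitable analytic coordinates at this point it acts by $z_i\mapsto\zeta^{a_i}z_i$, where $a_i>0$ and $\zeta$ is a root of unity of the same order as $g$. For general $c_i$, the map $\tau\mapsto(c_i\tau^{a_i})$ sends a small punctured disc to $U$. It is equivariant if $g$ acts on the disc by $\tau\mapsto\zeta\tau$. If $Z$ is a point, we take the constant map.

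Pull the abelian scheme back to the punctured disc and divide by the free action of $\langle g\rangle$. We obtain a family of polarized abelian varieties over a punctured disc. Let $T\in\GL_{2r}(\ZZ)$ be its monodromy. Then $A$ is a $T$-invariant subgroup of $(\ZZ/p)^{2r}$, on which $T$ acts as $g^{\pm1}$.

By the monodromy theorem~\cite[Lemma 4.5]{Sch}, the eigenvalues of $T$ are roots of unity. Their degrees over $\QQ$ are at most $2n$, so $T^u$ is unipotent for some $u$ depending only on $n$. Thus $g^u$ acts unipotently on $A$. Its order is prime to $p$, so it acts trivially, and $o(G)\le u$.
\end{proof}

\section{Seshadri constants and fibrations}\label{sect:Seshadri}

In this section $Y$ is a projective variety of dimension $m\ge1$ over $\kk$, and $L$ is an ample $\QQ$-Cartier divisor on it. The letter $N$ denotes a positive integer such that $NL$ is Cartier. We attach two kinds of fibrations to $(Y,L)$. Their definitions involve no choices. Hence they are preserved by all automorphisms of the scheme $Y$, not necessarily $\kk$-linear, that preserve the $\QQ$-linear equivalence class of $L$.

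The \emph{Seshadri constant} at a very general point $y\in Y$ is
$$
\eps(Y,L)=\inf_{C\ni y}\frac{L\cdot C}{\mult_yC},
$$
where $C$ runs over irreducible curves. It is positive and does not depend on $y$.

\begin{lemma}[{see \cite[Proposition 5.1.9, Theorem 5.1.17]{Laz}}]\label{lemma:Seshadri}
Let $y\in Y$ be very general.
\begin{enumerate}
\item Every $r$-dimensional subvariety $W\ni y$ satisfies $L^r\cdot W\ge\eps(Y,L)^r\mult_yW$.
\item If $j<\eps(Y,L)$ is a positive integer and $N$ is large and divisible, then the sections of $NL$ generate the $jN$-jets at $y$.
\end{enumerate}
\end{lemma}

For $s>0$, an \emph{$s$-curve at $y$} is an irreducible curve $C\ni y$ with $L\cdot C<s\cdot\mult_yC$.

\begin{lemma}\label{lemma:projection}
Let $f\colon Y\to Y'$ be a morphism to a projective variety with an ample divisor $L'$ such that $L-f^*L'$ is nef. Then the image of an $s$-curve at $y$ is a point or an $s$-curve at $f(y)$.
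\end{lemma}

\begin{proof}
Suppose that $C\to C'=f(C)$ is finite of degree $e$. Then $e\,(L'\cdot C')\le L\cdot C$. Pulling back a general local function vanishing at $f(y)$, we get $\mult_yC\le e\cdot\mult_{f(y)}C'$.
\end{proof}

\begin{lemma}[{cf. \cite[\S2]{EKL}}]\label{lemma:diff}
Let $S$ be a smooth affine variety and $y\colon S\to Y_{\sm}$ a morphism. Let $V\subset S\times Y$ be a subvariety dominating both factors. Suppose that for very general $\tau\in S$, every section of $NL$ of order greater than $aN$ at $y(\tau)$ vanishes on the fiber $V_\tau$.

Let $\sigma_\tau\in H^0(Y,NL)$ be an algebraic family of sections with $\ord_{y(\tau)}\sigma_\tau\ge\mu$. Then $\ord_z\sigma_\tau\ge\mu-aN$ for all $(\tau,z)\in V$ with $z\in Y_{\sm}$.
\end{lemma}

\begin{proof}
Regard $\sigma$ as a section on $S\times Y$. It has multiplicity at least $\mu$ along the graph of $y$. Let $\partial$ be a differential operator on $S$ of order less than $\mu-aN$. Then $\partial\sigma$ is a family of sections of order greater than $aN$ at $y(\tau)$, so it vanishes on $V$.

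The map $V\to Y$ is smooth at a general point of $V$. Near such a point there are coordinates $(u,z)$ on $S\times Y$, where $z$ are coordinates on $Y$, in which $V$ is given by the vanishing of some of the $u_i$. All derivatives of $\sigma$ with respect to $u$ of order less than $\mu-aN$ vanish on $V$. Hence $\mult_V\sigma\ge\mu-aN$. The order can only grow under specialization and under restriction to $\{\tau\}\times Y$.
\end{proof}

Consider the rational functions on $Y$ that are constant on every $s$-curve at a very general point. They form a subfield which is algebraically closed in $\kk(Y)$. We call the corresponding fibration the \emph{$s$-fibration} of $(Y,L)$. It is non-trivial if $s>\eps(Y,L)$.

\begin{propos}\label{prop:chains}
Let $W$ be a very general fiber of the $s$-fibration, and suppose that $r=\dim W\ge1$. Then $L^r\cdot W\le(rs)^r$.
\end{propos}

\begin{proof}
Consider irreducible algebraic families of chains $(y_0,C_1,y_1,\dots,C_l,y_l)$. Here $y_0$ dominates $Y$, the curve $C_i$ is an $s$-curve at $y_{i-1}$, and $y_i$ moves freely on $C_i$. Let $\Gamma_i\subset Y\times Y$ be the closure of the set of pairs $(y_0,y_i)$. These sets are irreducible, $\Gamma_0$ is the diagonal, and $\Gamma_{i-1}\subset\Gamma_i$.

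Choose a family in which all these inclusions are strict and which cannot be prolonged with this property. Put $\Gamma=\Gamma_l$ and $\dim\Gamma=m+r'$. Then $l\le r'$.

Let $y_0$ be very general, let $W'$ be a component of the fiber $\Gamma(y_0)$, and let $y\in W'$ be very general. Marked $s$-curves form countably many algebraic families, so any $s$-curve at $y$ can be used to prolong our family. By maximality it lies in $\Gamma(y_0)$, and hence in $W'$. A very general point of this curve is again very general on $W'$. By induction, the very general chains of our family that start at $y$ stay in $W'$. Thus $\Gamma(y)\subset W'$, and equality holds since the dimensions agree.

It follows that $\Gamma(y)$ is irreducible and is the fiber through $y$ of the rational map $y\mapsto[\Gamma(y)]$ to the Chow variety. This map contracts all $s$-curves at very general points. Conversely, a function constant on these curves is constant on $\Gamma(y)$. So the map is the $s$-fibration, and we may take $W=W'$ and $r=r'$.

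Suppose that $NL|_W$ has a non-zero section $\sigma_y$ of order $\mu>rsN$ at a very general point $y\in W$. We may choose it to depend algebraically on $y$. A section of order greater than $sN$ at a point vanishes on every $s$-curve at this point. Apply Lemma~\ref{lemma:diff} on $W$ successively to the curves $C_1,\dots,C_l$ of the chains starting at $y$. We get $\ord_{y_l}\sigma_y\ge\mu-lsN>0$. The endpoints $y_l$ are dense in $W$, so $\sigma_y=0$, a contradiction.

Therefore $h^0(W,NL)\le\binom{\lfloor rsN\rfloor+r}{r}$. Letting $N\to\infty$ gives the result.
\end{proof}

The second fibration comes from base loci. For $a>0$ and a very general $y\in Y$, let $B_a(y)$ be the common zero set of all sections $\sigma\in H^0(Y,NL)$, for all $N$, with $\ord_y\sigma>aN$. These sets grow with $a$. The set $B_a(y)$ contains $y$ and all $a$-curves at $y$. Performing the construction at the generic point, we see that the sets $B_a(y)$ are the very general fibers of a closed subset of $Y\times Y$.

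Let $\delta_Y(a)$ be the dimension of $B_a(y)$ at $y$. If $\delta_Y(a)=m$, then no non-zero section of $NL$ has order greater than $aN$ at $y$. Counting jets, we obtain
\begin{equation}\label{eq:volume}
\delta_Y(a)=m\quad\Longrightarrow\quad L^m\le a^m.
\end{equation}

\begin{propos}\label{prop:gap}
Suppose that $a>\eps(Y,L)$, $a'\ge2a$ and $\delta_Y(a)=\delta_Y(a')<m$. Then for very general $y$ the set $B_a(y)$ has only one component $V$ through $y$. These components are the fibers of a non-trivial fibration. Moreover,
\begin{enumerate}
\item $\eps(V,L|_V)=\eps(Y,L)$;
\item there is an effective $\QQ$-divisor $\Delta\sim_\QQ\lambda L$ with $\lambda\le m/(a'-a)$ such that, near the generic point of $V$, the pair $(Y,\Delta)$ is log canonical and has $V$ as a log canonical center.
\end{enumerate}
\end{propos}

\begin{proof}
Put $r=\delta_Y(a)$. There is an $a$-curve at $y$, so $r\ge1$. Let $V$ be an $r$-dimensional component of $B_a(y)$ through $y$. It is also a component of $B_{2a}(y)$ and of $B_{a'}(y)$. The pair $(y,V)$ moves in a family dominating $Y$. So Lemma~\ref{lemma:diff} gives
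\begin{equation}\label{eq:orders}
\ord_z\sigma\ge\ord_y\sigma-aN\qquad\text{for all }\sigma\in H^0(Y,NL),\ z\in V\cap Y_{\sm}.
\end{equation}

Let $z\in V$ be very general. Then $z$ is very general in $Y$, and~\eqref{eq:orders} shows that $B_a(z)\subset B_{2a}(y)$. The only component of $B_{2a}(y)$ through $z$ is $V$, and $B_a(z)$ has dimension $r$ at $z$. Hence $V$ is the only component of $B_a(z)$ through $z$. This proves uniqueness and shows that $V$ is a fiber of the rational map $y\mapsto[V]$. Every $a$-curve at $z$ lies in $V$, which gives (1).

Choose $N$ and finitely many sections of $NL$ of order greater than $a'N$ at $y$, whose common zero set has $V$ as a component. In the regular local ring $\OO_{Y,V}$ they generate an ideal primary to the maximal ideal. By~\eqref{eq:orders} its order is greater than $(a'-a)N$. So its log canonical threshold $\lambda_0$ is at most $m/((a'-a)N)$. Let $\Delta$ be $\lambda_0$ times the average of sufficiently many general divisors of the linear system spanned by these sections. Then (2) holds with $\lambda=\lambda_0N$.
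\end{proof}

\section{Non-uniruled varieties}\label{sect:nonuniruled}

In this section we construct fibrations into abelian varieties and prove the main theorems. We will repeatedly pass to geometric generic fibers, so we allow automorphisms that move the ground field.

\begin{definition}\label{def:datum}
A \emph{datum} of dimension $d\ge1$ consists of
\begin{itemize}
\item a normal projective non-uniruled variety $F$ of dimension $d$ over $\kk$;
\item a group $\GG$ of automorphisms of the scheme $F$;
\item a finite abelian normal subgroup $A\subset\GG$ that acts $\kk$-linearly;
\item an ample $\QQ$-Cartier divisor $L$ on $Y=F/A$ whose $\QQ$-linear equivalence class is $\GG$-invariant.
\end{itemize}
We require that
\begin{equation}\label{eq:minimal}
\text{$A$ acts trivially on the base of every non-trivial $\GG$-invariant fibration of $F$.}
\end{equation}
The pullback of $L$ to $F$ is also denoted by $L$. An \emph{abelian fibration} of the datum is a non-trivial $\GG$-invariant fibration of $F$ whose geometric generic fiber is birational to an abelian variety.
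\end{definition}

\begin{lemma}\label{lemma:fiber}
Given a datum, let $Y\dashrightarrow Z$ be a non-trivial $\GG$-invariant fibration with geometric generic fiber $V$. Then the preimage of $V$ in $F$ is irreducible. Its normalization $F'$ carries a datum with the same group $A$ and with the pullback of $L$. The quotient $F'/A$ is the normalization of $V$. If the new datum has an abelian fibration, then so does the original one.
\end{lemma}

\begin{proof}
The algebraic closure of $\kk(Z)$ in $\kk(F)$ defines a non-trivial invariant fibration. By~\eqref{eq:minimal} it is contained in $\kk(Y)$, so it equals $\kk(Z)$. This proves irreducibility.

Let $\kk'$ be an algebraic closure of $\kk(Z)$. Consider the pairs consisting of an element of $\GG$ and an extension to $\kk'$ of its action on $\kk(Z)$. They form a group $\GG'$ acting on $F'$. This group contains $A$ as a normal subgroup, and it contains the Galois group of $\kk'$ over $\kk(Z)$.

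By Galois descent, every $\GG'$-invariant fibration of $F'$ comes from a $\GG$-invariant fibration of $F$ over $Z$ with the same geometric generic fiber. This gives both~\eqref{eq:minimal} for $F'$ and the last assertion. Finally, $F'$ is not uniruled because $F$ is not.
\end{proof}

\begin{lemma}\label{lemma:ratio}
For every datum of dimension $d$ one has $d\cdot\eps(F,L)\ge|A|^{1/d}\,\eps(Y,L)$.
\end{lemma}

\begin{proof}
Take $s>\eps(F,L)$. Let $W$ be a very general fiber of the $s$-fibration of $F$, and put $r=\dim W\ge1$. By~\eqref{eq:minimal} the group $A$ preserves $W$, and it acts on $W$ generically freely. Apply Lemma~\ref{lemma:Seshadri} to the image of $W$ in $Y$, and Proposition~\ref{prop:chains} to $W$. We get
$$
|A|\cdot\eps(Y,L)^r\le L^r\cdot W\le(rs)^r.
$$
Hence $|A|^{1/d}\eps(Y,L)\le ds$. Now let $s$ tend to $\eps(F,L)$.
\end{proof}

We need two more known results. The first is a form of Kawamata's subadjunction.

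\begin{theorem}[{see \cite[Theorem 1.1]{FH}}]\label{theo:subadjunction}
Let $F$ be a normal projective variety, and let $\Delta$ be an effective $\QQ$-divisor such that $K_F+\Delta$ is $\QQ$-Cartier. Let $F'$ be the normalization of a log canonical center of $(F,\Delta)$, the pair being log canonical at its generic point. Then $K_{F'}\preceq(K_F+\Delta+H)|_{F'}$ for every ample $\QQ$-divisor $H$.
\end{theorem}

Indeed, \cite{FH} writes $(K_F+\Delta)|_{F'}-K_{F'}$ as the sum of an effective divisor and the pushforward of a nef divisor from a birational model.

\begin{theorem}[{see \cite[\S2]{Han}}]\label{theo:Hanamura}
A non-uniruled variety has a smooth projective model $\tilde F$ such that the reduced scheme $\Bir(\tilde F)_{\mathrm{red}}$, parametrizing graphs of birational automorphisms, is a group scheme. Its identity component is $\Aut^0(\tilde F)$, and it is an abelian variety.
\end{theorem}

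\begin{cor}\label{cor:family}
If the variety $F$ of a datum has a non-constant irreducible algebraic family of birational automorphisms, then the datum has an abelian fibration.
\end{cor}

\begin{proof}
Put $B=\Aut^0(\tilde F)$. The general members of an irreducible family of birational automorphisms lie in one coset of $B$. So $\dim B>0$. Applying the same observation to the conjugates of $B$ by elements of $\GG$, we see that $\GG$ normalizes $B$. By Rosenlicht's theorem, the subfield $\kk(F)^B$ defines a fibration whose general fibers are birational to $B$-orbits. It is an abelian fibration.
\end{proof}

For $t\ge1$ let $Z_t=F^t/A$ be the quotient by the diagonal action, so that $Z_1=Y$. Let $L_t$ be the sum of the pullbacks of $L$ under the $t$ projections $Z_t\to Y$. It is ample. The next lemma is the main step of the construction.

\begin{lemma}\label{lemma:bounded}
For all positive integers $d$ and $v$ there are a number $N_0$ and a rational $c>0$ with the following property. A datum of dimension $d$ has an abelian fibration provided that
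$$
|A|\ge N_0,\qquad\eps(Y,L)\ge1,\qquad L^d\cdot Y\le v,\qquad K_F\preceq cL.
$$
\end{lemma}

\begin{proof}
For an integer $T\ge2$ put $j=8vdT^2(dT+1)$ and $s=j+1$. Since $s$ is polynomial in $T$, we can fix $T$ such that
\begin{equation}\label{eq:T}
2^{T/d-2}>(ds)^d.
\end{equation}
Put $c=1/(2j)$. Then $\eps(Z_T,L_T)<s$ by Proposition~\ref{prop:diagonal}. By Lemma~\ref{lemma:ratio} we can choose $N_0$ so large that
\begin{equation}\label{eq:large}
\eps(F,L)>(dTs)^{dT}.
\end{equation}

For $2\le t\le T$ and a very general point $\xi\in F^t$, let $W_t\subset Z_t$ be the fiber of the $s$-fibration through the image of $\xi$. Let $\Lambda_t(\xi)\subset F^t$ be the component of its preimage that contains $\xi$. The varieties $\Lambda_t(\xi)$ are the fibers of a fibration of $F^t$, invariant under permutations of the factors. Denote their dimension by $r_t$. We have $r_T\ge1$. By Lemma~\ref{lemma:projection}, forgetting the last factor maps $\Lambda_{t+1}(\xi,x)$ into $\Lambda_t(\xi)$.

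\emph{Step 1. Each projection $\Lambda_t(\xi)\to F$ is generically finite onto its image, of degree at most $(ds)^d$.}

It is enough to consider the first projection. Put $r=r_t$. Let $W'\subset Y$ be the image of $W_t$, let $\Phi$ be a very general fiber of $W_t\to W'$, and put $e=\dim\Phi$. All summands of $L_t$ are nef, so Proposition~\ref{prop:chains} and Lemma~\ref{lemma:Seshadri} give
\begin{equation}\label{eq:degree}
(rs)^r\ge L_t^r\cdot W_t\ge(L^{r-e}\cdot W')(L_t^e\cdot\Phi)\ge L_t^e\cdot\Phi.
\end{equation}
A general fiber of $Z_t\to Y$ is identified with $\{x\}\times F^{t-1}$, and $\Phi$ passes through a very general point of it. By Lemma~\ref{lemma:projection}, the Seshadri constant of $F^{t-1}$ is at least $\eps(F,L)$. Hence $L_t^e\cdot\Phi\ge\eps(F,L)^e$. Since $r\le dT$, inequality~\eqref{eq:large} forces $e=0$.

Thus $r\le d$, and by~\eqref{eq:degree} the set $\Phi$ has at most $(ds)^d$ points. A general fiber of $\Lambda_t(\xi)$ over its image in $F$ injects into such a set $\Phi$. This completes Step 1.

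\emph{Step 2. For some $t$, the map $\Lambda_{t+1}(\xi,x)\to\Lambda_t(\xi)$ is birational.}

By Step 1 these maps are generically finite onto their images. So $d\ge r_2\ge\dots\ge r_T\ge1$. Hence there are at least $T/d-2$ consecutive values of $t$ with $r_{t+1}=r_t$. For these values the maps are dominant, and by Step 1 the product of their degrees is at most $(ds)^d$. By~\eqref{eq:T}, one of the degrees equals $1$.

\emph{Step 3. Construction of birational automorphisms.}

Fix $t$ as in Step 2. Let $\Gamma_t\subset F^t\times F^t$ be the closure of the set of pairs $(\xi,\xi')$ with $\xi$ very general and $\xi'\in\Lambda_t(\xi)$. Define $\Gamma_{t+1}$ in the same way. Both varieties are irreducible and symmetric. By Step 2 the map
$$
\Gamma_{t+1}\to\Gamma_t\times F,\qquad(\xi,x,\xi',x')\mapsto(\xi,\xi',x)
$$
is birational. By symmetry, so is the map $(\xi,x,\xi',x')\mapsto(\xi,\xi',x')$. Together they give a birational automorphism of $\Gamma_t\times F$ over $\Gamma_t$. This is a family of birational automorphisms $x\mapsto x'$ of $F$, parametrized by an open subset of $\Gamma_t$.

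The family is not constant. Indeed, fix $\xi$ and $x$ and let $\xi'$ vary. Then $x'$ sweeps out the last projection of $\Lambda_{t+1}(\xi,x)$, which has dimension $r_{t+1}\ge1$ by Step 1. It remains to apply Corollary~\ref{cor:family}.
\end{proof}

We now remove the bound on the volume.

\begin{propos}\label{prop:translation}
For all $n$ and $e$ there is a number $N_1$ such that every datum of dimension at most $n$ with $K_F\preceq L$, $\eps(F,L)\le e$ and $|A|\ge N_1$ has an abelian fibration.
\end{propos}

\begin{proof}
Suppose that there are counterexamples $(F_i,\GG_i,A_i,L_i)$ with $|A_i|\to\infty$. By Lemma~\ref{lemma:ratio} we have $\eps(Y_i,L_i)\to0$. Multiply the $L_i$ by suitable rational numbers and pass to a subsequence. We obtain data of a fixed dimension $d$, without abelian fibrations, such that
\begin{equation}\label{eq:sequence}
|A_i|\to\infty,\qquad1\le\eps(Y_i,L_i)\le2,\qquad K_{F_i}\preceq c_iL_i,\qquad c_i\to0.
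\end{equation}
Among all sequences with these properties, choose one with the least $d$.

By a diagonal argument we may assume that, for every integer $a\ge3$, the number $\delta_{Y_i}(a)$ takes a constant value $\delta(a)$ for all large $i$. The function $\delta$ is non-decreasing and bounded by $d$. Fix an integer $a\ge3$ at which it attains its maximum $r$.

Suppose that $r=d$. By~\eqref{eq:volume} we have $L_i^d\cdot Y_i\le a^d$ for large $i$. Then Lemma~\ref{lemma:bounded} gives an abelian fibration, a contradiction.

Suppose that $r<d$. There are integers $a_i'\to\infty$ such that $\delta_{Y_i}(a_i')=\delta_{Y_i}(a)=r$ for large $i$. Proposition~\ref{prop:gap} gives a non-trivial $\GG_i$-invariant fibration of $Y_i$. By Lemma~\ref{lemma:fiber} it yields a datum $F_i'$ of dimension $r$ without abelian fibrations. By Proposition~\ref{prop:gap}(1), the new data satisfy the first two conditions in~\eqref{eq:sequence}.

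To check the other two, choose an effective divisor $\Theta_i$ with $K_{F_i}+\Theta_i\sim_\QQ c_iL_i$. Let $V$ be a very general fiber, and let $\Delta$ be as in Proposition~\ref{prop:gap}(2). Over the generic point of $V$, the quotient map $\pi\colon F_i\to Y_i$ is \'etale, $F_i$ is smooth, and $\Theta_i$ is zero. So $\pi^{-1}(V)$ is a log canonical center of $(F_i,\Theta_i+\pi^*\Delta)$. Theorem~\ref{theo:subadjunction} gives
$$
K_{F_i'}\preceq\Big(c_i+\frac{d+1}{a_i'-a}\Big)L_i|_{F_i'}.
$$
The coefficient tends to $0$. This contradicts the minimality of $d$.
\end{proof}

The following lemma is the only place where quadratic differentials are used.

\begin{lemma}\label{lemma:model}
Let a finite group $G$ act on a smooth projective non-uniruled variety $X$ of dimension $n\ge1$. Then $X$ is $G$-birational to a normal projective variety $F$ with a $G$-invariant ample $\QQ$-Cartier divisor class $L$ such that $K_F\preceq L$ and $\eps(F,L)\le n+b(X)$.
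\end{lemma}

\begin{proof}
The divisor $K_X$ is pseudoeffective by~\cite{BDPP}.

Suppose that $K_X$ is not big. Take a $G$-invariant ample divisor $H$ and a rational $\tau>0$ with $\vol(K_X+\tau H)\le1$. The divisor $K_X+\tau H$ is big, and by~\cite{BCHM} it has an ample model $F$. The group $G$ acts on $F$, the map $X\dashrightarrow F$ is a birational contraction, and the pushforward $L$ of $K_X+\tau H$ is ample. We have $K_F\preceq L$ and $\eps(F,L)^n\le L^n\le1$.

Suppose that $K_X$ is big. Let $F$ be the canonical model~\cite{BCHM}, and put $L=K_F$ and $b=b(X)$. On a log resolution $f\colon\tilde X\to F$ write $K_{\tilde X}=f^*L+E$, where $E$ is effective. Assume that $\eps(F,L)>n+b$. Blow up a very general point $x$, with exceptional divisor $E_x$. Then $f^*L-(n+b)E_x$ is nef and big. By the Kawamata--Viehweg vanishing theorem, the sections of
$$
K_{\tilde X}+\lceil f^*L\rceil=2K_{\tilde X}-\lfloor E\rfloor
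$$
generate the $b$-jets at $x$. Hence $h^0(X,2K_X)>b$, which contradicts the definition of $b(X)$.
\end{proof}

\begin{propos}\label{prop:basic}
For all $n$ and $b$ there is a number $u(n,b)$ with the following property. Let a basic group $G=A\rtimes\langle g\rangle$ act on a smooth complex projective variety $X$ with $\dim X\le n$ and $b(X)\le b$. If $A$ acts faithfully and $g$ has a fixed point, then $o(G)\le u(n,b)$.
\end{propos}

\begin{proof}
Consider the $G$-equivariant fibrations $X\dashrightarrow Z$, including the identity, such that $A$ acts non-trivially on $Z$. Choose one with the least $\dim Z$, and take $Z$ smooth and projective with a regular action of $G$. The action of $A$ on $Z$ is faithful, because $g$ acts irreducibly on $A$. We have $b(Z)\le b$, and $g$ has a fixed point on $Z$ by Lemma~\ref{lemma:down}. So we may replace $X$ by $Z$. Now $A$ acts trivially on the base of every non-trivial $G$-equivariant fibration of $X$.

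If $X$ is uniruled, the equivariant minimal model program (see~\cite{BCHM,PS16}) transforms it into a $G$-Mori fiber space with terminal singularities. Then Lemma~\ref{lemma:Fano} bounds $o(G)$.

If $X$ is not uniruled, Lemma~\ref{lemma:model} gives a datum, with $\GG$ the image of $G$, such that $K_F\preceq L$ and $\eps(F,L)\le n+b$. By Proposition~\ref{prop:translation}, either $|A|$ is bounded in terms of $n$ and $b$, or there is an abelian fibration. In the first case we use Lemma~\ref{lemma:orbits}, and in the second Lemma~\ref{lemma:abelian}.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{theo:precise}]
We may assume that $n=\dim X>0$. Let $G\subset\Bir(X)$ be a finite subgroup. After replacing $X$ by another smooth projective model, we have $G\subset\Aut(X)$, see~\cite[Lemma-Definition 3.1]{PS14}. This changes neither $\chi=\chi(\OO_X)$ nor $b(X)$.

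By Corollary~\ref{cor:pgroups}, the group $G$ satisfies condition (1) of Lemma~\ref{lemma:reduction} with $D=D(n,\chi)$. By Lemma~\ref{lemma:fixed} and Proposition~\ref{prop:basic}, it satisfies condition (2) with $e=|\chi|$ and $u=u(n,b(X))$. Lemma~\ref{lemma:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} and Corollary~\ref{cor:main}]
Multiplication by a non-zero holomorphic $r$-form embeds $H^0(X,\Omega_X^r)$ into $H^0(X,\Sym^2\Omega_X^r)$. Hence $|\chi(\OO_X)-1|\le h(X)$. If $X$ dominates a smooth projective variety $Z$ of dimension $r\ge1$, pullback embeds $H^0(Z,2K_Z)$ into $H^0(X,\Sym^2\Omega_X^r)$. Hence $b(X)\le h(X)$. So Theorem~\ref{theo:main} follows from Theorem~\ref{theo:precise}.

In Corollary~\ref{cor:main}(1) we have $h(X)=0$, and therefore $\chi(\OO_X)=1$. In Corollary~\ref{cor:main}(2) we have $b(X)=0$. Both assertions follow.
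\end{proof}

\appendix
\section{Wronskians}\label{sect:appendix}

Here we prove the estimate used in Lemma~\ref{lemma:bounded}. What matters is that it is polynomial in $t$ and independent of $|A|$.

\begin{propos}\label{prop:diagonal}
Let a finite abelian group $A$ act faithfully on a normal projective non-uniruled variety $F$ of dimension $d\ge1$. Let $L$ be an ample $\QQ$-Cartier divisor on $Y=F/A$ with $\eps(Y,L)\ge1$ and $L^d\cdot Y\le v$, where $v$ is an integer. Let $t\ge2$, and put
$$
m=dt,\qquad j=8vtm(m+1).
$$
If $K_F\preceq\frac1{2j}L$, then $\eps(F^t/A,L_t)\le j$.
\end{propos}

We keep these assumptions throughout the appendix. The integer $N$ is large and divisible. All bundles are considered on $F_{\sm}$ or $F_{\sm}^t$. We use Miyaoka's generic semipositivity theorem.

\begin{theorem}[{\cite[Corollary 8.6]{Miy}}]\label{theo:Miyaoka}
Let $F$ be a normal projective non-uniruled variety with an ample divisor $L$. If $u$ is large and divisible, and $C\subset F_{\sm}$ is a general complete intersection curve of members of $|uL|$, then $\Omega^1_F|_C$ is nef.
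\end{theorem}

The first lemma says that few invariant conditions are needed to vanish along a diagonal. Put
$$
R=\binom{jN+m}{m}.
$$
This is the dimension of the space of $jN$-jets at a smooth point of $F^t$. For $\alpha=(\alpha_1,\dots,\alpha_t)\in A^t$, put $\Delta_\alpha=\{(\alpha_1x,\dots,\alpha_tx)\mid x\in F_{\sm}\}$.

\begin{lemma}\label{lemma:count}
The sections vanishing to order at least $jN$ along $\Delta_\alpha$ form a subspace of $H^0(F^t,NL_t)^A$ of codimension at most $\frac{R}{2(m+1)}$.
\end{lemma}

\begin{proof}
Since $A$ is abelian, $\alpha$ commutes with the diagonal action. So we may assume that $\alpha=1$. The conormal bundle of $\Delta_1$ is $(\Omega_F^1)^{\oplus(t-1)}$. Hence the codimension is at most
$$
\sum_{\mu<jN}\dim H^0(F_{\sm},E_\mu)^A,\qquad\text{where }E_\mu=\Sym^\mu\big((\Omega^1_F)^{\oplus(t-1)}\big)\otimes\OO(tNL).
$$
Fix $N'$ such that every character of $A$ occurs in $H^0(F,N'L)$. Multiplying by eigenvectors, we get
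$$
|A|\cdot\dim H^0(E_\mu)^A\le h^0(E_\mu(N'L)).
$$

Let $u$ and $C$ be as in Theorem~\ref{theo:Miyaoka}; if $d=1$, then $C=F$. Since $\Omega^1_F|_C$ is nef, its maximal slope is at most $K_F\cdot C\le(L\cdot C)/(2j)$. Put $x=2tN$. For $N\ge2N'$ and $\mu<jN$, the maximal slope of $E_\mu(N'L)|_C$ is then at most $x\,(L\cdot C)$. Note that $L\cdot C\le u^{d-1}|A|v$.

Filter the sections of $E_\mu(N'L)$ by their order $\nu$ along $C$. The conormal bundle of $C$ is $\OO_C(-uL)^{\oplus(d-1)}$, so only the orders $\nu\le x/u$ occur. A bundle on $C$ of rank $\rho$ and maximal slope at most $\lambda\ge0$ has at most $\rho(\lambda+1)$ independent sections. Therefore, for large $N$,
$$
h^0(E_\mu(N'L))\le\rk E_\mu\cdot\binom{\lfloor x/u\rfloor+d-1}{d-1}\big(xu^{d-1}|A|v+1\big)\le2|A|vx^d\cdot\rk E_\mu.
$$
The sum of the ranks is at most $\binom{jN+m-d}{m-d}\le R\,\big(\frac{m}{jN}\big)^d$. So the codimension is at most
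$$
2v\Big(\frac{2tm}{j}\Big)^dR=2v\Big(\frac1{4v(m+1)}\Big)^dR\le\frac{R}{2(m+1)}.\qedhere
$$
\end{proof}

The second lemma limits simultaneous vanishing along all the $\Delta_\alpha$.

\begin{lemma}\label{lemma:norm}
Let $D$ be an $A$-linearized line bundle on $F_{\sm}$ with $D\preceq\lambda L$, where $\lambda>0$. If a non-zero section $w$ of $D^{\boxtimes t}$ has order at least $\mu$ along every $\Delta_\alpha$, then $\mu\le tv\lambda$.
\end{lemma}

\begin{proof}
Put $l=|A|^t$ and $U=H^0(F_{\sm},D^{\otimes l})^A$. Let $x\in F$ be very general, and let $\sigma\in U$ be non-zero. The pushforward to $Y$ of the divisor of $\sigma$ has $L$-degree at most $l\lambda|A|v$. Its multiplicity at the image of $x$ is $|A|\cdot\ord_x\sigma$. Since $\eps(Y,L)\ge1$, Lemma~\ref{lemma:Seshadri}(1) gives $\ord_x\sigma\le lv\lambda$.

Choose a basis of $U$ whose leading forms at $x$ are linearly independent. The tensor products of its elements have linearly independent leading forms at $(x,\dots,x)$. So every non-zero element of $U^{\otimes t}$ has order at most $tlv\lambda$ at this point.

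The product $\prod_{\alpha\in A^t}\alpha^*w$ is non-zero and $A^t$-invariant. By the K\"unneth formula it lies in $U^{\otimes t}$. Its order at $(x,\dots,x)$ is at least $l\mu$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diagonal}]
Suppose that $\eps(F^t/A,L_t)>j$. By Lemma~\ref{lemma:Seshadri}(2), there is an $R$-dimensional subspace $U\subset H^0(F^t,NL_t)^A$ that maps isomorphically onto the $jN$-jets at a very general point of $F^t$.

Let $w$ be its Wronskian, that is, the determinant of the map from $U\otimes\OO$ to the bundle of $jN$-jets of $NL_t$ on $F^t_{\sm}$. Then $w\neq0$. The jet bundle has graded pieces $\Sym^\mu\Omega^1_{F^t}\otimes\OO(NL_t)$ for $0\le\mu\le jN$. The sum of the degrees of all monomials of degree at most $jN$ in $m$ variables is $RjN\frac m{m+1}$. Hence $w$ is a section of $D^{\boxtimes t}$, where
$$
D=RN\cdot L+\frac{RjN}{m+1}K_F\preceq2RN\cdot L.
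$$

Fix $\alpha\in A^t$ and a point of $\Delta_\alpha$. By Lemma~\ref{lemma:count}, the space $U$ has a basis $\sigma_1,\dots,\sigma_R$ in which at least $R\big(1-\frac1{2(m+1)}\big)$ elements have order at least $jN$ at this point. In local coordinates, up to a unit, $w$ equals $\det(\partial^\beta\sigma_i)$, where $|\beta|\le jN$. Every term of the determinant has order at least
$$
\sum_i\ord\sigma_i-\sum_\beta|\beta|\ \ge\ RjN\Big(1-\frac1{2(m+1)}-\frac m{m+1}\Big)=\frac{RjN}{2(m+1)}=4vtm\cdot RN.
$$
So $w$ has order at least $4vtm\cdot RN$ along every $\Delta_\alpha$. Lemma~\ref{lemma:norm} bounds this number by $2vt\cdot RN$, a contradiction.
\end{proof}

\end{document}
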